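# The quantum Ngô action from flat central bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi and Gunningham proved that the bi-Whittaker category of a reductive group $G$ is symmetric monoidal and acts centrally on categorical representations of $G$. Their proof uses the derived geometric Satake equivalence. We give a short algebraic proof of the full $\infty$-categorical theorem, in its graded, sheared and unsheared forms. We show that Whittaker reduction is an equivalence on flat objects. The quantum Ngô functor is its inverse, extended by colimits.

## 1. The theorem

### Setting

Categories are $\infty$-categories. A category is *ordinary* if its mapping spaces are discrete. Functors between presentable stable categories are continuous, that is, they preserve colimits. A complex is *discrete* if its cohomology lies in degree $0$.

Let $\mathcal K$ be the derived category of graded $\mathbb C[t]$-modules, with $t$ of weight $2$. Write $M(i)$ for a weight shift. Fix $\varepsilon=\pm1$, and let the symmetry of $\mathcal K$ carry the sign $\varepsilon^{ij}$ on weights $i,j$. The proof is the same for both signs.

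Let $G$ be a connected complex reductive group, and put
$$U=T(\mathfrak g)[t]/(xy-yx-t[x,y]),\qquad Z=U^G,$$
with $\mathfrak g$ in weight $2$. We use three monoidal $\mathcal K$-linear categories.

- $\mathcal A$ is the derived category of graded Harish-Chandra bimodules, with product $\otimes_U$. These are $G$-equivariant right $U$-modules. The left action is defined by $xm-mx=t\,(x\cdot m)$, where $x\cdot m$ is the derivative of the $G$-action.
- $\mathcal R$ is the derived category of graded $Z$-modules.
- $\mathcal B=\operatorname{End}_{\mathcal K}(\mathcal R)$ is the derived category of graded $Z$-bimodules over $\mathbb C[t]$.

There are monoidal functors
$$\mathrm{Char}=U\otimes_Z-:\mathcal R\to\mathcal A,\qquad \kappa:\mathcal A\to\mathcal B,$$
where $\kappa$ is Kostant–Whittaker reduction, constructed in §3. Their composite is the functor $\Delta$ that regards a module as a bimodule. Thus $\mathcal A$ acts on $\mathcal R$. The *bi-Whittaker category* and the *Drinfeld center* are
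$$\mathcal W=\operatorname{End}_{\mathcal A}(\mathcal R),\qquad \mathcal C=\operatorname{End}_{\mathcal A\otimes_{\mathcal K}\mathcal A^{\rm rev}}(\mathcal A).$$
They come with three monoidal functors:

- $\Gamma:\mathcal C\to\mathcal A$ is evaluation at the unit.
- $\mathrm{Whit}:\mathcal C\to\mathcal W$ is the action of the center on the module $\mathcal R$.
- $u:\mathcal W\to\operatorname{End}_{\mathcal R}(\mathcal R)=\mathcal R$ is restriction along $\mathrm{Char}$, so $u\Phi=\Phi(Z)$.

The endofunctor underlying $\Phi\in\mathcal W$ is $\Delta(u\Phi)$. The one underlying $\mathrm{Whit}(c)$ is $\kappa(\Gamma c)$. Hence, as monoidal functors,
$$\kappa\circ\Gamma\simeq\kappa\circ\mathrm{Char}\circ u\circ\mathrm{Whit}.\tag{1}$$

Given a symmetric monoidal functor $\mathcal K\to\mathcal K'$ of presentable stable categories, put $\mathcal A'=\mathcal A\otimes_{\mathcal K}\mathcal K'$ and $\mathcal R'=\mathcal R\otimes_{\mathcal K}\mathcal K'$. Define $\mathcal W'$, $\mathcal C'$ and the functors from these in the same way.

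> **Theorem A.** The composition product on $\mathcal W'$ extends canonically to a symmetric monoidal structure, for which $u$ is symmetric monoidal. There is a canonical $\mathcal K'$-linear $E_2$-monoidal functor $\mathrm{Ngo}:\mathcal W'\to\mathcal C'$, with monoidal isomorphisms
> $$\mathrm{Whit}\circ\mathrm{Ngo}\simeq\mathrm{id},\qquad \Gamma\circ\mathrm{Ngo}\simeq\mathrm{Char}\circ u .$$
> In cases (b) and (c) below, $\mathrm{Ngo}$ is $t$-exact and induces an exact braided monoidal functor on hearts.

The three cases of interest are the following.

- **(a)** $\varepsilon=-1$, and $\mathcal K'$ is dg modules over $\mathbb C[\hbar]$ with $\deg\hbar=2$, via the shearing $M\mapsto\bigoplus M_i[-i]$. This gives the quantum Ngô action, [BZG, Theorem 1.2].
- **(b)** $\varepsilon=1$ and $\mathcal K'=\mathrm{Vect}$, via forgetting the grading and setting $t=1$. This gives [BZG, Theorem 1.3].
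- **(c)** $\varepsilon=1$ and $\mathcal K'=\mathcal K$. This gives the graded theorem of [BZG, §6].

To translate into $\mathcal D$-modules we use the same dictionary as [BZG]. Harish-Chandra bimodules are Morita equivalent to $\mathcal D(G)$, and their common center is $\mathcal D(G/_{\rm ad}G)$. See [Be], and [BZGN] for the center and the filtered version. This dictionary holds for every affine algebraic group, and it plays no role in the proof. It identifies $\mathcal C'$ with $\mathcal D_\hbar(G/_{\rm ad}G)$ in case (a), and with $\mathcal D(G/_{\rm ad}G)$ in case (b). A center acts on every module category. So in case (a), $\mathcal W'$ acts by $G$-endomorphisms on all $\mathcal D_\hbar(G)$-module categories.

### Earlier proofs

Ben-Zvi and Gunningham first prove a general principle for ind-proper groupoids [BZG, Theorem 1.1]. They apply it to ind-holonomic $\mathcal D$-modules on the affine Grassmannian of the dual group. They then obtain (a) from the derived Satake equivalence of Bezrukavnikov–Finkelberg [BF]. For (b) and (c) they sketch a formality argument.

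The most elementary construction I know is that of Gannon and Ginzburg [GG]. They avoid Satake and construct the braided functor between the *abelian* categories in case (b). They also relate it to parabolic induction. Their paper develops the coproduct on the quantized universal centralizer, its comodules, and the Miura bimodule.

Gannon [Ga] proves that the derived bi-Whittaker category is symmetric monoidal, using the methods of his classification of nondegenerate $G$-categories. For constructible analogues, see Bezrukavnikov–Deshpande [BD] and Roy Choudhury–Deshpande [RD].

### What is new

The theorem is due to [BZG], and the contribution here is the proof. Its main point is Proposition 4: $\mathrm{Whit}$ is an equivalence on flat objects. This one statement supplies the functor, its $E_2$-structure, its left inverse and the symmetry, with no coherence identities to check.

The proof uses no affine Grassmannian, dual group, formality argument, Hopf algebroid or nil-Hecke algebra. We never compute the algebra of bi-Whittaker differential operators. We need only its flatness over $Z$.

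Several ingredients are borrowed. Lemmas 1–3 are known [K2, BF], and we prove them in full. The Hartogs argument in Lemma 2 is of the kind used by Ngô [N]. The idea of making $U\otimes_ZE$ central by means of Kostant–Whittaker reduction is in [GG]. Passing through free bimodules is suggested by the sketch in [BZG, §6].

The groupoid principle is not needed for Theorem A. The appendix gives a short independent proof of it, so all three theorems in the overview of [BZG] are covered.

## 2. Standard inputs

**Kostant's slice** [K1, K2]. Let $N\subset G$ be maximal unipotent, $\psi$ a nondegenerate character of $\mathfrak n$, and $\Upsilon=\{\xi\in\mathfrak g^*:\xi|_{\mathfrak n}=\psi\}$. The Kostant slice $\Sigma\subset\Upsilon$ has the following properties.

- **(K1)** The maps $N\times\Sigma\to\Upsilon$ and $\Sigma\to\mathfrak g^*/\!/G$ are isomorphisms.
- **(K2)** The action map $G\times\Sigma\to\mathfrak g^*$ is smooth. Its image is the regular locus, whose complement has codimension at least $2$.
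- **(K3)** For regular semisimple $\xi$, the stabilizer $G_\xi$ is a maximal torus. Its Lie algebra is spanned by the differentials $dp_\xi$ for $p\in\mathcal O(\mathfrak g^*)^G$.
- **(K4)** $Z$ is a polynomial ring over $\mathbb C[t]$, and $U$ is free over $Z$.

**Graded Nakayama.** If the weights of a graded $\mathbb C[t]$-module are bounded below and $t$ acts surjectively, the module is zero. Hence a map of bounded-below modules is bijective if it is bijective modulo $t$ and its target has no $t$-torsion.

**Category theory.** Call an additive category *linear* if it is a module over the additive symmetric monoidal category of finite free graded $\mathbb C[t]$-modules.

- **(F1)** For a small linear category $\mathcal P$, let $\widehat{\mathcal P}$ be the category of additive functors from $\mathcal P^{\rm op}$ to spectra. It is $\mathcal K$-linear. Linear functors from $\mathcal P$ to a presentable $\mathcal K$-linear category extend uniquely to $\widehat{\mathcal P}$. The construction is symmetric monoidal, so the same holds for $E_n$-monoidal functors and for bimodule functors [HA, §§4.8.1–4.8.2].
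- **(F2)** The quotient of a presentable symmetric monoidal $\mathcal K$-linear category by a presentable localizing tensor ideal is again such a category. An $E_n$-monoidal functor killing the ideal factors uniquely through the quotient. This is monoidal localization [HA, Proposition 2.2.1.9].
- **(F3)** A Drinfeld center is $E_2$-monoidal, with braiding given by the half-braidings [HA, §5.3.1]. On an ordinary (linear) category, an $E_2$-structure is a braiding. It extends to an $E_\infty$-structure, uniquely, exactly when the braiding is symmetric [HA, §5.1.2].

## 3. Kostant–Whittaker reduction

For a finite-dimensional representation $V$, let $F_V=V\otimes U\in\mathcal A$. Its left action is
$$x(v\otimes a)=v\otimes xa+t\,(x\cdot v)\otimes a\qquad(x\in\mathfrak g).\tag{2}$$
We have $F_V\otimes_UF_W=F_{V\otimes W}$, so $F_V$ is dualizable with dual $F_{V^*}$.

Let $\mathcal P\subset\mathcal A$ consist of the finite sums of the objects $F_V(i)$. The graded complex of maps from $F_V$ to $X$ is $(V^*\otimes X)^G$, and $G$ is reductive. So $\mathcal P$ consists of compact generators with discrete mapping complexes. Therefore $\mathcal A=\widehat{\mathcal P}$ as a monoidal category.

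Put $Q=U/\sum_{x\in\mathfrak n}U(x-\psi(x))$. This is an $N$-equivariant $(U,Z)$-bimodule. Define the $Z$-bimodule
$$\kappa(F_V)=(F_V\otimes_UQ)^N=(V\otimes Q)^N .$$
Grade $V\otimes Q$ by the Kazhdan grading, which is the weight minus the eigenvalue of $2\rho^\vee$. By the PBW theorem, $V\otimes Q$ is bounded below and has no $t$-torsion, and $Q/t=\mathcal O(\Upsilon)$.

**Lemma 1.** *Restriction to $\Sigma$ gives $\kappa(F_V)/t\cong V\otimes\mathcal O(\Sigma)$. The bimodule $\kappa(F_V)$ is finite free over $Z$ on each side, and $\kappa(U)=Z$. The action map*
$$Q\otimes_Z\kappa(F_V)\longrightarrow F_V\otimes_UQ,\qquad \bar a\otimes m\mapsto am,\tag{3}$$
*is an isomorphism.*

*Proof.* By (K1), the $N$-module $V\otimes\mathcal O(\Upsilon)$ is a sum of copies of $\mathcal O(N)$, and its invariants are $V\otimes\mathcal O(\Sigma)$. In particular its first $\mathfrak n$-cohomology vanishes. So $t$ is surjective on $H^1(\mathfrak n,V\otimes Q)$. This module is bounded below, because the Chevalley–Eilenberg complex is. Hence it is zero, and the long exact sequence gives the first claim.

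The two $Z$-actions agree modulo $t$, and $Z/t=\mathcal O(\Sigma)$. Nakayama now gives freeness and $\kappa(U)=Z$.

The map (3) is well defined because $(x-\psi(x))m=t\,(x\cdot m)=0$ for $x\in\mathfrak n$. It is bijective modulo $t$, since $\Upsilon\to\Sigma$ is a trivial $N$-torsor. Apply Nakayama again. ∎

For $F=F_V$ and $F'=F_W$, apply (3) twice to $F\otimes_UF'\otimes_UQ$ and take $N$-invariants. This gives natural associative isomorphisms
$$\kappa(F)\otimes_Z\kappa(F')\cong\kappa(F\otimes_UF'),\qquad (f\otimes\bar1)\otimes m'\mapsto f\otimes m'.$$
All maps between the $F_V$ have even weight, so $\varepsilon$ does not affect naturality. Extend linearly to $\mathcal P$, and then by (F1) to $\mathcal A$. The result is the monoidal functor $\kappa:\mathcal A\to\mathcal B$. Formula (3) says that it is the usual action on Whittaker modules, the one used in [BZG]. Since $\kappa(U)=Z$, we have $\kappa\circ\mathrm{Char}=\Delta$.

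**Lemma 2.** *The functor $\kappa$ from $\mathcal P$ to the ordinary category of graded $Z$-bimodules is fully faithful.*

*Proof.* A monoidal functor preserves duals, so it suffices to treat maps out of the unit. We must therefore show that the map
$$(V\otimes U)^G\longrightarrow I:=\{m\in\kappa(F_V): zm=mz\text{ for all }z\in Z\}$$
is bijective. By Nakayama it is enough to do so modulo $t$.

If $tm\in I$ then $m\in I$, so $I/t$ embeds in $V\otimes\mathcal O(\Sigma)$. The composite
$$(V\otimes\mathcal O(\mathfrak g^*))^G\longrightarrow I/t\hookrightarrow V\otimes\mathcal O(\Sigma)$$
is restriction to $\Sigma$. It is injective because $G\Sigma$ is dense. It remains to show that the reduction $\bar m:\Sigma\to V$ of any $m\in I$ extends to an equivariant map $\mathfrak g^*\to V$.

Let $z\in Z$ reduce to $p\in\mathcal O(\mathfrak g^*)^G$, and let $(x_j)$ be a basis of $\mathfrak g$. By (2) and the centrality of $z$,
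$$z(v\otimes a)-(v\otimes a)z\equiv t\sum_j(x_j\cdot v)\otimes\frac{\partial p}{\partial x_j}\,a\pmod{t^2}.$$
Divide the equation $zm-mz=0$ by $t$ and reduce modulo $t$. We get $dp_\xi\cdot\bar m(\xi)=0$ for all $\xi\in\Sigma$. By (K3), $G_\xi$ fixes $\bar m(\xi)$ whenever $\xi$ is regular semisimple.

Define $\varphi:G\times\Sigma\to V$ by $\varphi(g,\xi)=g\,\bar m(\xi)$. Distinct points of $\Sigma$ are not conjugate. So the two pullbacks of $\varphi$ to $(G\times\Sigma)\times_{\mathfrak g^*}(G\times\Sigma)$ agree at all points over the regular semisimple locus. This fiber product is smooth over $\mathfrak g^*$, so it is reduced and those points are dense. Thus the two pullbacks are equal.

By (K2), $\varphi$ descends to an equivariant map on the regular locus. By Hartogs' theorem this map extends to $\mathfrak g^*$. ∎

**Lemma 3.** *If $X\in\mathcal A$ is discrete, then so is $\kappa(X)$.*

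*Proof.* Taking filtered colimits, we may assume that $X$ is finitely generated. Then $X$ has a resolution by objects of $\mathcal P$. So the cohomology modules of $\kappa(X)$ are finitely generated over $Z$ and vanish in positive degrees.

Suppose first that $tX=0$. Resolve $X$ by equivariant vector bundles $F/t$ on $\mathfrak g^*$, with $F\in\mathcal P$. By Lemma 1, $\kappa(X)$ is computed by the restriction of this resolution to $\Sigma$. By (K2), its pullback to $G\times\Sigma$ is still a resolution. By equivariance, that pullback is $\mathcal O(G)$ tensored with the restriction to $\Sigma$. Hence $\kappa(X)$ is discrete.

Suppose next that $X$ has no $t$-torsion. The cone of $t$ on $\kappa(X)$ is the discrete object $\kappa(X/t)$. So $t$ is surjective on $H^i\kappa(X)$ for $i<0$, and these modules vanish by Nakayama.

Every finitely generated $X$ is a finite extension of modules of these two kinds. ∎

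## 4. Proof of Theorem A

We work over $\mathcal K$ until Step 4.

### Step 1. Flat objects

Let $\mathcal A^\flat\subset\mathcal A$ be the full subcategory of filtered colimits of objects of $\mathcal P$. It is linear and monoidal. Its objects are discrete, so it is an ordinary category. By the graded form of Lazard's theorem, it contains $\mathrm{Char}(E)$ for every flat discrete $Z$-module $E$.

Let $\mathcal B^\flat\subset\mathcal B$ be the full subcategory of objects isomorphic to some $\kappa(X)$ with $X\in\mathcal A^\flat$. By Lemma 1, its objects are discrete and flat over $Z$ on each side.

For $F\in\mathcal P$, the object $\kappa(F)$ is finitely generated over the polynomial ring $Z\otimes_{\mathbb C[t]}Z$. It is therefore compact in $\mathcal B$. So Lemma 2 passes to filtered colimits and gives a monoidal equivalence
$$\kappa:\mathcal A^\flat\xrightarrow{\ \sim\ }\mathcal B^\flat.\tag{4}$$
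This is a statement about mapping spaces. We make no claim about higher Ext groups.

Let $\mathcal C^\flat\subset\mathcal C$ consist of the objects $c$ with $\Gamma c\in\mathcal A^\flat$. Let $\mathcal W^\flat\subset\mathcal W$ consist of the objects $\Phi$ with $u\Phi$ discrete and flat. Both are full linear monoidal subcategories. In particular, $\mathcal C^\flat$ inherits an $E_2$-structure.

**Proposition 4.** *The functor $\mathrm{Whit}$ restricts to a monoidal equivalence $\mathcal C^\flat\to\mathcal W^\flat$ of ordinary categories. Its inverse $\nu$ satisfies $\Gamma\circ\nu\simeq\mathrm{Char}\circ u$ monoidally. The induced braiding on $\mathcal W^\flat$ is symmetric, and $u$ is symmetric monoidal on $\mathcal W^\flat$.*

*Proof.* By the tensor–Hom adjunction, $\mathcal W$ is the category of $\mathcal K$-linear $\mathcal A$-bimodule functors $\mathcal A\to\mathcal B$. Under this identification, $\mathrm{Whit}$ is composition with $\kappa$. By (F1), it is therefore the functor
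$$\kappa\circ-:\ \operatorname{Fun}_{\mathcal P\text{-}\mathcal P}(\mathcal P,\mathcal A)\longrightarrow\operatorname{Fun}_{\mathcal P\text{-}\mathcal P}(\mathcal P,\mathcal B)$$
between categories of linear bimodule functors.

A bimodule functor $\phi$ satisfies $\phi(F)\simeq F\cdot\phi(U)$. So it lands in a given full sub-bimodule exactly when $\phi(U)$ lies there.

On the left, $\phi(U)$ is $\Gamma c$. On the right, it is $\Delta(u\Phi)$. This object lies in $\mathcal B^\flat$ exactly when $u\Phi$ is discrete and flat. Indeed, objects of $\mathcal B^\flat$ are discrete and flat, and conversely $\Delta E=\kappa(\mathrm{Char}\,E)$. Hence
$$\mathcal C^\flat=\operatorname{Fun}_{\mathcal P\text{-}\mathcal P}(\mathcal P,\mathcal A^\flat),\qquad \mathcal W^\flat=\operatorname{Fun}_{\mathcal P\text{-}\mathcal P}(\mathcal P,\mathcal B^\flat).$$
By (4), $\mathrm{Whit}$ is an equivalence between them.

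These are categories of bimodule functors into ordinary categories. So they are ordinary, and evaluation at $U$ is faithful on them. In particular, $u$ is faithful on $\mathcal W^\flat$. By (4) we may cancel $\kappa$ in (1) on $\mathcal C^\flat$. This gives $\Gamma\nu\simeq\mathrm{Char}\circ u$.

Now let $\Phi\in\mathcal W^\flat$ and $E=u\Phi$. Evaluate the half-braiding of $\nu\Phi$ on $\mathrm{Char}(M)$, for a flat module $M$, and apply $\kappa$. We get isomorphisms
$$s_M:E\otimes_ZM\to M\otimes_ZE,$$
natural in $M$. A half-braiding is $\mathcal K$-linear and is the identity on the unit. So $s_M$ is the symmetry of $\mathcal R$ when $M=Z(i)$. Every homogeneous element of $M$ is in the image of a map $Z(i)\to M$. By naturality, $s_M$ is the symmetry of $\mathcal R$ for every $M$.

Thus $u$ is braided on $\mathcal W^\flat$. Since $u$ is faithful there, the braiding is symmetric. ∎

By (F3), $\mathcal W^\flat$ is now symmetric monoidal and $\nu:\mathcal W^\flat\to\mathcal C$ is an $E_2$-functor. It remains to extend these structures to $\mathcal W$.

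### Step 2. A flat generator

**Lemma 5.** *Let a presentable stable monoidal category $\mathcal H$ act on $\mathcal M$, and let $m\in\mathcal M$. Suppose that $\alpha:\mathcal H\to\mathcal M$, $h\mapsto h\cdot m$, has a continuous $\mathcal H$-linear right adjoint $\alpha^R$, and that its image generates $\mathcal M$. Then evaluation at $m$,*
$$\mathrm{ev}:\operatorname{End}_{\mathcal H}(\mathcal M)\to\mathcal M,$$
*is continuous and conservative, with left adjoint $x\mapsto\alpha^R(-)\cdot x$.*

*Proof.* Under $\operatorname{Fun}_{\mathcal H}(\mathcal H,\mathcal M)=\mathcal M$, evaluation is precomposition with $\alpha$. Its left adjoint is therefore precomposition with $\alpha^R$. It is continuous because colimits are computed pointwise. It is conservative because the image of $\alpha$ generates. ∎

Apply this to $\mathcal A$ acting on $\mathcal R$, with $m=Z$, so that $\mathrm{ev}=u$. The image of $\alpha$ contains the generators $Z(i)$. By Lemma 1, $\alpha$ takes $\mathcal P$ to finite free modules, so $\alpha^R$ is continuous. It is $\mathcal A$-linear because $\mathcal A$ is generated by dualizable objects.

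Put $J=\alpha\circ\alpha^R\in\mathcal W$. By Lemma 5 there is an isomorphism of mapping complexes
$$\hom_{\mathcal W}(J(i),\Phi)\simeq\hom_{\mathcal R}(Z(i),u\Phi),\tag{5}$$
and the objects $J(i)$ are compact generators of $\mathcal W$.

The functor $\alpha^R$ preserves discrete objects, because $\hom(F,\alpha^RM)=\hom_Z(\kappa F,M)$ and $\kappa F$ is free for $F\in\mathcal P$. The functor $\alpha$ preserves them by Lemma 3. Hence $J=uJ\otimes_Z-$ preserves discrete objects. This says that $uJ$ is discrete and flat, so
$$J\in\mathcal W^\flat .$$

### Step 3. Extension by colimits

Let $\mathcal J\subset\mathcal W^\flat$ be the full subcategory of finite sums of weight shifts of the powers $J^n$, $n\ge0$. It is a small linear symmetric monoidal category. By (F1), the inclusion and the functors $\nu$ and $u$ extend to
$$L:\widehat{\mathcal J}\to\mathcal W,\qquad \widehat\nu:\widehat{\mathcal J}\to\mathcal C,\qquad \widehat u:\widehat{\mathcal J}\to\mathcal R .$$
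These are monoidal, $E_2$-monoidal and symmetric monoidal respectively. By Proposition 4 and the uniqueness in (F1), there are monoidal isomorphisms
$$\mathrm{Whit}\circ\widehat\nu\simeq L,\qquad \Gamma\circ\widehat\nu\simeq\mathrm{Char}\circ\widehat u,\qquad \widehat u\simeq u\circ L.\tag{6}$$

We claim that $L$ identifies $\mathcal W$ with $\widehat{\mathcal J}/\ker L$. For $D\in\widehat{\mathcal J}$, consider the map
$$\hom_{\widehat{\mathcal J}}(J(i),D)\longrightarrow\hom_{\mathcal W}(J(i),LD).$$
For $D\in\mathcal J$, the source is the group of morphisms in $\mathcal J$, placed in degree $0$. The target has the same $H^0$, and it is discrete by (5). So the map is an isomorphism for $D\in\mathcal J$. Both sides are continuous in $D$, so it is always an isomorphism.

It follows that $L$ maps the localizing subcategory generated by the $J(i)$ equivalently onto $\mathcal W$. The inverse of this equivalence is a fully faithful left adjoint of $L$. This proves the claim.

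Since $L$ is monoidal, $\ker L$ is a tensor ideal. By (F2), the quotient is symmetric monoidal, and its equivalence with $\mathcal W$ is monoidal. So we have a symmetric monoidal structure on $\mathcal W$ extending composition. The functor $\widehat u$ descends to a symmetric monoidal structure on $u$.

By (6), $\Gamma\circ\widehat\nu$ kills $\ker L$. Since $\Gamma$ is conservative, so does $\widehat\nu$. By (F2), $\widehat\nu$ descends to a $\mathcal K$-linear $E_2$-functor
$$\mathrm{Ngo}:\mathcal W\to\mathcal C,$$
and (6) descends to the two isomorphisms in the theorem.

### Step 4. Base change and exactness

We first check that the natural monoidal functor $\mathcal W\otimes_{\mathcal K}\mathcal K'\to\mathcal W'$ is an equivalence. The adjunction $\alpha\dashv\alpha^R$ is $\mathcal K$-linear, so it survives base change. Thus Lemma 5 applies over $\mathcal K'$, and the resulting generator $J'$ is the image of $J$.

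By Lemma 5 and the Barr–Beck theorem, $\mathcal W$ is the category of right modules in $\mathcal K$ over the endomorphism algebra of $J$. The underlying object of this algebra is $J(Z)$. Likewise, $\mathcal W'$ is the category of right modules in $\mathcal K'$ over the endomorphism algebra of $J'$. The second algebra is the base change of the first, as one checks on underlying objects. This gives the equivalence.

Base change also gives an $E_2$-functor $\mathcal C\otimes_{\mathcal K}\mathcal K'\to\mathcal C'$, compatible with $\Gamma$ and $\mathrm{Whit}$. Tensor Step 3 with $\mathcal K'$ and compose with this functor. This proves the theorem over $\mathcal K'$, apart from the last assertion.

In cases (b) and (c), the standard $t$-structures on $\mathcal W'$ and $\mathcal C'$ are detected by the conservative $t$-exact functors $u$ and $\Gamma$. By (K4), $\mathrm{Char}$ is $t$-exact. So $\Gamma\circ\mathrm{Ngo}\simeq\mathrm{Char}\circ u$ shows that $\mathrm{Ngo}$ is $t$-exact. Both tensor products are right $t$-exact, and the hearts carry the product $H^0(-\otimes-)$. Hence $\mathrm{Ngo}$ induces an exact braided monoidal functor on hearts. Theorem A is proved. ∎

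**Remark (uniqueness).** Over $\mathcal K$, any linear functor satisfying the two identities of Theorem A sends $\mathcal W^\flat$ into $\mathcal C^\flat$. It therefore agrees with $\nu$ there, and by Step 3 it is isomorphic to $\mathrm{Ngo}$.

## Appendix. The groupoid principle

This appendix uses only Lemma 5 from the text above. We take as given a sheaf theory of the kind assumed in [BZG, Theorem 1.1]. Precisely:

- $\mathcal S$ is a category of stacks with finite limits.
- It has a class of *proper* maps (in the examples, ind-proper maps). The class contains the isomorphisms and is stable under composition, base change and diagonals.
- $\mathrm{Shv}$ is a contravariant functor $f\mapsto f^!$ from $\mathcal S$ to presentable symmetric monoidal dg categories.
- For proper $p$, the functor $p^!$ has a left adjoint $p_*$ satisfying base change and the projection formula.

Such data extend to a lax symmetric monoidal functor on correspondences [GR, Part III]. This is how convolution is defined.

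Let $\mathcal G_\bullet$ be a groupoid on $X$, with proper structure maps $\pi_1,\pi_2:\mathcal G\to X$ and unit $\delta$. Let $\mathcal H=\mathrm{Shv}(\mathcal G)$ under convolution, and put $\mathrm{Shv}(X)^{\mathcal G}=\operatorname{Tot}\mathrm{Shv}(\mathcal G_\bullet)$.

> **Theorem B** ([BZG, Theorem 1.1]). There is an $E_2$-functor from $\mathrm{Shv}(X)^{\mathcal G}$ to the Drinfeld center $\mathcal Z(\mathcal H)$ that lifts $\delta_*:\mathrm{Shv}(X)\to\mathcal H$ and has a monoidal left inverse.

The proof in [BZG] uses descent for module categories. We only compare two monads on $\mathrm{Shv}(X)$. The idea that convolution is linear over the quotient is stated in [BZG]; see also [BFN].

*Proof.* Extend $\mathrm{Shv}$ to presheaves on $\mathcal S$ by right Kan extension. Call a map of presheaves proper if its base change to every object of $\mathcal S$ is a proper map in $\mathcal S$. Adjoints satisfying base change pass to limits [HA, Corollary 4.7.4.18], so the hypotheses persist.

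Let $f:X\to Y=|\mathcal G_\bullet|$ be the quotient presheaf. Then $\mathcal G=X\times_YX$ and $\mathrm{Shv}(Y)=\mathrm{Shv}(X)^{\mathcal G}$. The map $f$ is proper, because every map from an object of $\mathcal S$ to $Y$ lifts to $X$.

On correspondences over $Y$, the functor $\mathrm{Shv}$ is lax symmetric monoidal with values in $\mathrm{Shv}(Y)$-modules. There $X$ is self-dual, with endomorphism algebra $\mathcal G$. So $\mathcal H$ is a $\mathrm{Shv}(Y)$-algebra with unit $\delta_*f^!$. It acts on $\mathrm{Shv}(X)$ by
$$h*x=\pi_{1*}(h\otimes\pi_2^!x).$$
By the universal property of the center, the algebra structure gives an $E_2$-functor $\mathrm{Shv}(Y)\to\mathcal Z(\mathcal H)$ lifting $\delta_*f^!$.

To obtain the left inverse, it suffices to show that the monoidal composite
$$e:\mathrm{Shv}(Y)\to\mathcal Z(\mathcal H)\to\operatorname{End}_{\mathcal H}(\mathrm{Shv}(X)),\qquad k\mapsto f^!k\otimes-,$$
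is an equivalence.

Apply Lemma 5 with $m$ the unit sheaf. Here $\alpha=\pi_{1*}$, which is essentially surjective because $\alpha\delta_*=\mathrm{id}$. Its right adjoint $\pi_1^!$ is continuous. It is $\mathcal H$-linear because base change gives $h*\pi_1^!x\simeq\pi_1^!(h*x)$. So $\mathrm{ev}$ is monadic, with monad $x\mapsto(\pi_1^!m)*x=\pi_{1*}\pi_2^!x$.

The functor $\mathrm{ev}\circ e=f^!$ is also monadic, since it is continuous and conservative and has left adjoint $f_*$. The map of monads induced by $e$ is
$$\pi_{1*}\pi_2^!\longrightarrow\pi_{1*}\pi_2^!f^!f_*\simeq\pi_{1*}\pi_1^!f^!f_*\longrightarrow f^!f_* .$$
This is the base change isomorphism. Hence $e$ is an equivalence [HA, Corollary 4.7.3.16]. ∎

## References

- [BD] R. Bezrukavnikov, T. Deshpande, *Vanishing sheaves and the geometric Whittaker model*, arXiv:2310.14834.
- [Be] D. Beraldo, *Loop group actions on categories and Whittaker invariants*, arXiv:1310.5127.
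- [BF] R. Bezrukavnikov, M. Finkelberg, *Equivariant Satake category and Kostant–Whittaker reduction*, Mosc. Math. J. 8 (2008); arXiv:0707.3799.
- [BFN] D. Ben-Zvi, J. Francis, D. Nadler, *Morita equivalence for convolution categories*, arXiv:1209.0193.
- [BZG] D. Ben-Zvi, S. Gunningham, *Symmetries of categorical representations and the quantum Ngô action*, arXiv:1712.01963.
- [BZGN] D. Ben-Zvi, S. Gunningham, D. Nadler, *The character field theory and homology of character varieties*, arXiv:1705.04266.
- [Ga] T. Gannon, *Classification of nondegenerate $G$-categories*, with an appendix written with G. Stefanich.
- [GG] T. Gannon, V. Ginzburg, *Quantization of the universal centralizer and central D-modules*, arXiv:2409.18054.
- [GR] D. Gaitsgory, N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. I, AMS, 2017.
- [HA] J. Lurie, *Higher Algebra*, September 2017 version.
- [K1] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
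- [K2] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).
- [N] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).
- [RD] A. Roy Choudhury, T. Deshpande, *A construction of the symmetric monoidal structure of the geometric Whittaker model*, arXiv:2412.05092.
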